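\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{\textsc{Example}}
\newtheorem{remark}{Remark}
\theoremstyle{remark}
\newtheorem{claim}{\textsc{Claim}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BR}{\mathrm{BR}}

\begin{document}
\title{Invariance, Backward Induction, and Proper Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper equilibrium of a normal form is quasi-perfect in every tree with that normal form. We prove a converse: for every finite game there is a single tree, with the same reduced normal form, whose quasi-perfect equilibria are exactly the proper equilibria of the game. Hence, under the invariance axiom of Kohlberg and Mertens, backward induction in the sense of quasi-perfection is equivalent to properness, for all payoffs and any number of players. In generic two-player games where one player never moves after the other, such as signaling games, invariance and sequential equilibrium already imply Kohlberg--Mertens stability.
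\end{abstract}
\maketitle

\section{Introduction}

Take a finite game in normal form and let the players make small mistakes. An equilibrium is \textbf{proper} if it can be supported by mistakes that make each strategy infinitely less likely than every better one (Myerson \cite{Myerson}). Now draw the game as a tree. An equilibrium is \textbf{quasi-perfect} if, at each information set, the player on move continues optimally against the mistakes of the others (van Damme \cite{vD}). Quasi-perfection refines sequential equilibrium, respects admissibility, and is the form of backward induction used in recent axiomatic work \cite{GW06,GW25}. It depends on how the tree is drawn. For instance, it is affected by Coalescing Moves, one of the two transformations by which Battigalli, Leonetti, and Maccheroni \cite{BLM} characterize behavioral equivalence. Properness refers to no tree at all.

Kohlberg and Mertens \cite{KM} asked that a solution satisfy backward induction and also be \textbf{invariant}, that is, depend only on the reduced normal form. Invariance allows one to redraw the tree and to offer a mixed strategy as an additional pure strategy. The basic link between the two requirements is that a proper equilibrium is quasi-perfect \cite{vD}, and so sequential \cite{KM}, in every tree with the given normal form. Thus properness is enough to secure backward induction in all trees. Is it also necessary?

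It seems to ask for much more. Properness compares the probabilities of any two mistakes of a player, whereas quasi-perfection leaves free the relative probabilities of different mistakes made at one node. Indeed, Hillas \cite{Hillas} found an improper equilibrium that is quasi-perfect in every tree with a given normal form. The known converses therefore add the hypothesis that one and the same sequence of mistakes works in all trees \cite{Hillas,MSS}. That hypothesis concerns the justification of an equilibrium, and it is not among the requirements of Kohlberg and Mertens.

We show that under their notion of invariance no such hypothesis is needed, and one tree suffices (Theorem \ref{th:main}): \emph{every finite game has the same reduced normal form as a tree whose quasi-perfect equilibria are exactly the proper equilibria of the game.} The tree depends only on the number of strategies of each player. It follows that \emph{an invariant solution concept satisfies backward induction if and only if each of its solutions contains a proper equilibrium} (Corollary \ref{cor:axioms}).

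We then ask whether the two requirements force the stability concept that Kohlberg and Mertens built around them. In general they do not, as Example \ref{ex:notstable} shows. They do for almost all payoffs in two-player games where a leader never moves after a follower, even if backward induction only means sequential equilibrium (Theorem \ref{th:stable}). This class includes signaling games, with or without noise, and games in which an outside option precedes a simultaneous move.

\begin{example}\label{ex:idea}
A player has strategies $a,b,c$, worth $4,2,0$ against the behavior of the others. Properness requires $c$ to be much less likely than $b$. A tree in which he first accepts or rejects $a$, and then chooses between $b$ and $c$, enforces this. But if $b$ were the best strategy, that tree would say nothing about the relative probabilities of $a$ and $c$. The ranking is determined in equilibrium, so we need one tree for all rankings.

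Let the player submit a list of strategies, from which a fair coin selects the first with probability $1/2$, the second with probability $1/4$, and so on, the last taking the remainder. The best lists of the seven nonempty sets have the following values.
\[
\begin{array}{c|ccccccc}
\text{set}&\{a\}&\{b\}&\{c\}&\{a,b\}&\{a,c\}&\{b,c\}&\{a,b,c\}\\ \hline
\text{value}&4&2&0&3&2&1&5/2
\end{array}
\]
Before submitting a list of a set, he must cross out, one at a time, all sets that do not contain it. He may cross out a set only after all its nonempty proper subsets. So $c$ can be played only if $\{a,b\}$ is crossed out, and this can happen only after $\{a\}$ is gone. At that moment $\{a,b\}$ is the unique best remaining set, and he will almost surely go on to submit it. Hence $b$ is much more likely than $c$. The rules make no reference to the ranking.
\end{example}

\begin{example}\label{ex:notstable}
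In the following game, player \textsl{1} chooses a row and player \textsl{2} a column.
\[
\begin{array}{c|ccc}
&\textit{left}&\textit{middle}&\textit{right}\\ \hline
\textit{up}&1,1&1,1&0,0\\
\textit{down}&1,1&0,0&1,0
\end{array}
\]
Add any finite collection of mixed strategies as new pure strategies. Rank the rows by increasing probability of \textit{down}. Rank the columns by increasing probability of \textit{right}, breaking ties by increasing probability of \textit{middle}. Give each strategy a weight proportional to $\varepsilon^j$, where $j$ strategies are ranked strictly ahead of it. For small $\varepsilon$, \textit{down} is very unlikely, so the ranking of columns is the ranking by payoff. Also, \textit{middle} is more likely than \textit{right}, so the same holds for the rows. Thus $(\textit{up},\textit{left})$ is proper whatever is added, and it is quasi-perfect in every equivalent tree. Yet it is not stable: if both players are forced to tremble and player \textsl{2} trembles more to \textit{right} than to \textit{middle}, the only equilibrium is near $(\textit{down},\textit{left})$.
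\end{example}

\subsection{Literature}

Thompson \cite{Thompson}, Elmes and Reny \cite{ER}, and Battigalli, Leonetti, and Maccheroni \cite{BLM} determine which transformations connect equivalent trees. We study what invariance under such transformations does to backward induction. Our tree arises from a simultaneous-move game with redundant strategies through the two transformations of \cite{BLM} and their inverses alone.

The work closest to Theorem \ref{th:main} is that of Hillas \cite{Hillas} and Mailath, Samuelson, and Swinkels \cite{MSS}, described above. They keep the normal form fixed, and Hillas's example shows that redundant mixed strategies cannot be dispensed with in our result. The working-paper version of Govindan and Wilson \cite{GW09} interprets backward induction as properness, under the proviso that the perturbations justifying beliefs are themselves invariant. Corollary \ref{cor:axioms} removes this proviso.

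Hillas and Kohlberg \cite{HK} suggested that invariance and backward induction might imply forward induction. Govindan and Wilson \cite{GW09} proved this for generic two-player games. To obtain stability they have used stronger axioms: backward induction under \emph{every} perturbation \cite{GW06}, or invariance under larger classes of embeddings, which add players or dominated strategies \cite{GW12,GW25}. The latter axioms yield the stronger stability concept of Mertens in generic games. Theorem \ref{th:stable} covers fewer games, but it uses only the two original requirements. In signaling games it makes the criteria of Banks and Sobel \cite{BS} and Cho and Kreps \cite{CK} that follow from stability consequences of those requirements.

Several tools are borrowed. The idea of placing a redundant mixed strategy behind a preliminary decision comes from \cite{KM,GW06,GW09}, and the tree in Section \ref{sec:stable} is a variant of those of Govindan and Wilson. Geometric weights assigned by rank appear in the proof in \cite{KM} that fully stable sets contain proper equilibria. The payoff adjustment and the genericity argument in Section \ref{sec:stable} follow Kreps and Wilson \cite{KW} and Blume and Zame \cite{BZ}. The crossing-out construction is, to our knowledge, new.

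\section{Preliminaries on Games and Equilibria}

\subsection{Preliminary notation}
For a finite set $S$, let $\Delta(S)$ be the set of probability vectors on $S$, and identify $s\in S$ with the corresponding vertex. For $A\subseteq S$, we regard $\Delta(A)$ and $\R_+^A$ as subsets of $\R^S$. We write $|x|$ for the sum of the absolute values of the coordinates of a vector $x$.

\subsection{Proper equilibrium}
A game in normal form is a tuple $G=\langle I,(S_i,u_i)_{i\in I}\rangle$ with finitely many players and strategies. Payoffs are extended multilinearly to mixed strategies. Given $g\in\R^S$, say that $x\in\Delta(S)$ is \textbf{$\varepsilon$-proper for $g$} if $x$ is completely mixed and
\[
\forall s,t\in S,\qquad g_s>g_t\ \implies\ x(t)\le\varepsilon\, x(s).
\]
A profile $\sigma$ is a \textbf{proper equilibrium} if there are $\sigma^k\to\sigma$ and $\varepsilon_k\to0$ such that each $\sigma_i^k$ is $\varepsilon_k$-proper for the vector $u_i(\cdot,\sigma^k_{-i})$.

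\subsection{Quasi-perfect equilibrium}
All extensive games are finite and have perfect recall. Chance moves, if any, have positive probabilities. A profile $b$ of behavior strategies is a \textbf{quasi-perfect equilibrium} if there are completely mixed profiles $b^k\to b$ with the following property: for all $i$ and $k$, and at every information set of $i$, continuing with $b_i$ maximizes the conditional expected payoff of $i$ against $b^k_{-i}$. Every quasi-perfect equilibrium is sequential in the sense of \cite{KW}. We use one result about these notions.

\begin{lemma}[van Damme \cite{vD}]\label{lem:vD}
Every proper equilibrium of the normal form of an extensive game is realization equivalent to a quasi-perfect equilibrium of that game.
\end{lemma}

\subsection{Presentations}

\begin{defi}
A \textbf{presentation} of $G$ is a game with the same players, in normal or extensive form, together with maps $p_i$ from the pure strategies of each player $i$ to $\Delta(S_i)$, such that:
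\begin{enumerate}[label=(\roman*)]
\item the range of $p_i$ contains $S_i$;
\item the expected payoff of each player $j$ at each pure profile $(c_i)_{i\in I}$ is $u_j((p_i(c_i))_{i\in I})$.
\end{enumerate}
\end{defi}

We extend $p=(p_i)_{i\in I}$ linearly to mixed strategies. A mixed profile $\mu$ of the presentation \textbf{induces} the profile $p(\mu)$ of $G$, and so does any behavior profile that is realization equivalent to $\mu$. Nash equilibria induce Nash equilibria, and a presentation of a presentation of $G$ is a presentation of $G$. Every presentation has the same reduced normal form as $G$ in the sense of \cite{KM}. If $G$ is itself reduced, its presentations are all the games with that reduced normal form.

\section{The Crossing-Out Tree}

Fix a set $S$ with $m\ge2$ elements. (A player with a single strategy is simply given no move.)

\subsection{Lists and positions}
A \textbf{list} of a nonempty set $A\subseteq S$ is an enumeration $\ell=(s_1,\ldots,s_k)$ of $A$ without repetitions. Its lottery $q_\ell\in\Delta(S)$ is given by
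\[
q_\ell(s_j)=2^{-j}\quad(j<k),\qquad q_\ell(s_k)=2^{-(k-1)}.
\]
The weights are nonincreasing along the list, and each exceeds $2^{-m}$.

A \textbf{position} is a nonempty family $\F$ of nonempty subsets of $S$ that is closed under taking supersets. We write $A^\uparrow$ for the position consisting of all supersets of $A$.

\begin{defi}
The \textbf{crossing-out tree} $\T(S)$ is the following one-person decision tree. At the root, the position consists of all nonempty subsets of $S$. At a node with position $\F$, the moves are:
\begin{itemize}
\item \textbf{cross out} an inclusion-minimal member $A\neq S$ of $\F$, and proceed with position $\F\setminus\{A\}$;
\item if $\F=A^\uparrow$ for some $A$, \textbf{stop} and submit any list of $A$.
\end{itemize}
Nodes are sequences of moves. For a terminal node $z$, let $q_z$ be the lottery of the submitted list.
\end{defi}

Every play has fewer than $2^m$ moves.

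\begin{lemma}\label{lem:reach}
From a node with position $\F$ one can reach, in zero or more moves, a node with position $A^\uparrow$ if and only if $A\in\F$. Hence the lists that can still be submitted are exactly the lists of the members of $\F$.
\end{lemma}
\begin{proof}
Positions shrink along a play, which proves necessity. Suppose that $A\in\F$ and $\F\ne A^\uparrow$. Among the members of $\F$ that do not contain $A$, take a minimal one. It is minimal in $\F$ and different from $S$, so it can be crossed out. Repeat until only $A^\uparrow$ is left.
\end{proof}

\subsection{Values and mistakes}
Fix a payoff vector $g\in\R^S$. Let $c_1>\cdots>c_r$ be its distinct values, and put
\[
U_0:=\emptyset,\qquad U_j:=\{s\in S: g_s\ge c_j\}\quad(1\le j\le r).
\]
For nonempty $A\subseteq S$, let $v(A)$ be the maximum of $g\cdot q_\ell$ over the lists $\ell$ of $A$. Set $w_j:=v(U_j)$ for $1\le j\le r$.

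\begin{lemma}\label{lem:values}
We have $w_1>\cdots>w_r$. If $0\le j<r$ and $A\not\subseteq U_j$, then $v(A)\le w_{j+1}$. Equality holds if $U_j\subsetneq A\subseteq U_{j+1}$.
\end{lemma}
\begin{proof}
For every $q\in\Delta(S)$,
\[
g\cdot q=c_1-\sum_{l=1}^{r-1}(c_l-c_{l+1})\,q(S\setminus U_l).
\]
Let $\ell$ be a list of $A$. If $A\subseteq U_l$, then $q_\ell(S\setminus U_l)=0$. Otherwise $q_\ell(S\setminus U_l)\ge2^{-|A\cap U_l|}$, because for $k<|A|$ the $k$ largest weights add up to $1-2^{-k}$. A list in order of nonincreasing payoff attains all these bounds at once. Therefore
\begin{equation}\label{eq:value}
v(A)=c_1-\sum_{l<r:\ A\not\subseteq U_l}(c_l-c_{l+1})\,2^{-|A\cap U_l|}.
\end{equation}
In particular, $w_{j+1}=c_1-\sum_{l=1}^{j}(c_l-c_{l+1})2^{-|U_l|}$, which is strictly decreasing in $j$. If $A\not\subseteq U_j$, the sum in \eqref{eq:value} includes every $l\le j$, and $|A\cap U_l|\le|U_l|$. This gives $v(A)\le w_{j+1}$. If $U_j\subsetneq A\subseteq U_{j+1}$, the two sums coincide.
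\end{proof}

The \textbf{value} $V(n)$ of a node $n$ is the maximum of $g\cdot q_z$ over the terminal nodes $z$ that follow or equal $n$. By Lemma \ref{lem:reach}, a nonterminal node with position $\F$ has value $\max_{A\in\F}v(A)$. A move from $n$ to $n'$ is a \textbf{mistake} for $g$ if $V(n')<V(n)$.

\begin{defi}
A behavior strategy $\beta$ in $\T(S)$ is \textbf{$\eta$-accurate for $g$} if it is completely mixed and, at every node, the mistakes for $g$ have total probability at most $\eta$.
\end{defi}

For any behavior strategy $\beta$, let $x_\beta\in\Delta(S)$ be the expectation of $q_z$ under $\beta$.

\subsection{The game $\T(G)$}
Given $G$, let $\T(G)$ be the following extensive game. The players move in a fixed order. Player $i$ goes through $\T(S_i)$, remembering his own moves and observing nothing else. If the players end at $(z_i)_{i\in I}$, the payoffs are those of the mixed profile $(q_{z_i})_{i\in I}$ in $G$.

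This game has perfect recall and no chance moves. By Lemma \ref{lem:reach} every one-element list can be submitted, so $\T(G)$ is a presentation of $G$. A behavior profile $b$ induces exactly one profile of $G$, namely $(x_{b_i})_{i\in I}$.

\begin{remark}
Coalescing the moves of each player and then simultanizing turns $\T(G)$ into the one-shot game in which each player $i$ picks a terminal node of $\T(S_i)$. The two structures are thus behaviorally equivalent in the sense of \cite{BLM}.
\end{remark}

\section{Characterization of Proper Equilibrium}

Our main result is the following.

\begin{theorem}\label{th:main}
Let $G$ be any finite game in normal form. A profile is a proper equilibrium of $G$ if and only if it is induced by a quasi-perfect equilibrium of $\T(G)$.
\end{theorem}

It determines exactly which predictions are compatible with backward induction in all equivalent trees.

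\begin{theorem}\label{th:sets}
For every finite game $G$ and every set $E$ of mixed profiles of $G$, the following are equivalent:
\begin{enumerate}[label={\rm(\textsc{a}\arabic*)}]
\item\label{a1} every extensive presentation of $G$ has a quasi-perfect equilibrium that induces a point of $E$;
\item\label{a2} for every normal-form presentation $G'$ of $G$, the game $\T(G')$ has a quasi-perfect equilibrium that induces a point of $E$;
\item\label{a3} every normal-form presentation of $G$ has a proper equilibrium that induces a point of $E$.
\end{enumerate}
\end{theorem}

In axiomatic terms, let a \textbf{solution concept} assign to each game in normal form a collection of sets of equilibria, its solutions. Call it \textbf{invariant} if, whenever $G'$ is a normal-form presentation of $G$, each solution of $G$ is the image under $p$ of a solution of $G'$. Say that it satisfies \textbf{backward induction} if each solution of the normal form of an extensive game contains a profile realization equivalent to a quasi-perfect equilibrium of that game.

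\begin{corollary}\label{cor:axioms}
An invariant solution concept satisfies backward induction if and only if each of its solutions contains a proper equilibrium.
\end{corollary}

The proofs rest on two lemmas about a single decision maker. They say that accuracy in $\T(S)$ and properness on $S$ are the same condition, with constants that do not depend on $g$.

\begin{lemma}\label{lem:forward}
Let $0<\eta\le2^{-m-1}$. If $\beta$ is $\eta$-accurate for $g$, then $x_\beta$ is $4^m\eta$-proper for $g$.
\end{lemma}
\begin{proof}
Each one-element list is submitted with positive probability, so $x_\beta$ is completely mixed. Suppose that $g_s>g_t$, and let $j$ be such that $g_s=c_j$. Then $s\in U_j$ and $t\notin U_j$; in particular, $j<r$. Call a node \emph{critical} if $U_j$ is a minimal member of its position. Let $P$ be the probability under $\beta$ that the play visits a critical node.

At a critical node, every other member $A$ of the position satisfies $A\not\subseteq U_j$. By Lemma \ref{lem:values}, $v(A)\le w_{j+1}<w_j=v(U_j)$. Hence a play that makes no mistake from its first critical node on ends with a list of $U_j$. Conditional on reaching that node, the probability of at least one mistake from then on is at most $2^m\eta\le1/2$. Every list of $U_j$ gives $s$ weight at least $2^{-(m-1)}$, so
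\[
x_\beta(s)\ge2^{-m}P.
\]

Now consider a play that ends with a list of a set $A$ containing $t$. Its last position is $A^\uparrow$, and $U_j\notin A^\uparrow$. So $U_j$ was crossed out, which is possible only at a critical node. The play has therefore visited a critical node without ending with a list of $U_j$. It follows that
\[
x_\beta(t)\le2^m\eta P\le4^m\eta\,x_\beta(s).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:backward}
Let $0<\eta<1$ and $\varepsilon:=(\eta/(m2^{m+1}))^2$. If $x$ is $\varepsilon$-proper for $g$, then $x=x_\beta$ for some $\beta$ that is $\eta$-accurate for $g$.
\end{lemma}
\begin{proof}
A \emph{flow} is a nonnegative measure $\pi$ on the terminal nodes. Let $\pi(n)$ be the mass of the terminal nodes that follow or equal $n$. Call $\pi$ \emph{accurate} if, at each nonterminal node $n$, the children reached by mistakes have total mass at most $\eta\pi(n)$. Nonnegative combinations of accurate flows are accurate. A strictly positive accurate flow of mass one defines, through its conditional probabilities, an $\eta$-accurate strategy. So it suffices to find such a flow with $\sum_z\pi(z)q_z=x$.

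Each nonterminal node has a move that is not a mistake, so some $\eta$-accurate strategy exists. Let $\pi^0$ be its flow, and put $x^0:=\sum_z\pi^0(z)q_z$.

\medskip
\textsc{Choice of paths.} Let $n_0$ be the root. For $j=1,\ldots,r-1$, use Lemma \ref{lem:reach} to choose a node $n_j'$ with position $U_j^\uparrow$ that can be reached from $n_{j-1}$. Let $n_j$ be obtained from $n_j'$ by crossing out $U_j$. For $0\le j<r$, the position at $n_j$ is $\{A:A\supsetneq U_j\}$, so $V(n_j)=w_{j+1}$ by Lemma \ref{lem:values}. Choose terminal nodes as follows:
\begin{itemize}
\item for $1\le j<r$, let $z_j$ be obtained by stopping at $n_j'$ with a best list of $U_j$;
\item for $1\le j\le r$ and $s\in U_j\setminus U_{j-1}$, let $z_s$ follow $n_{j-1}$ and carry a best list of $U_{j-1}\cup\{s\}$.
\end{itemize}
By Lemma \ref{lem:values}, these nodes $z_j$ and $z_s$ have value $w_j=V(n_{j-1})$, so the paths to them from $n_{j-1}$ contain no mistake. Hence the only mistakes on the paths from the root to the chosen terminal nodes are the moves from $n_j'$ to $n_j$. Comparing values, the chosen nodes that follow $n_j$ are the $z_l$ with $l>j$ and the $z_t$ with $t\notin U_j$.

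\medskip
\textsc{Choice of weights.} For $1\le j\le r$, put
\[
a_j:=\min\{x(s):s\in U_j\setminus U_{j-1}\}>0,\qquad \rho_j:=\sqrt\varepsilon\,a_j.
\]
Since $x$ is $\varepsilon$-proper, $x(t)\le\varepsilon a_j$ for all $t\notin U_j$. In particular, $a_l\le\varepsilon a_j$ for $l>j$. We look for numbers $\alpha_s$ such that
\begin{equation}\label{eq:decomp}
x=\sum_{s\in S}\alpha_sq_{z_s}+\sum_{j<r}\rho_jq_{z_j}+\rho_rx^0.
\end{equation}
For $s\in U_j\setminus U_{j-1}$, the $s$-coordinate of this equation reads
\[
\alpha_sq_{z_s}(s)=x(s)-\sum_{t\notin U_j}\alpha_tq_{z_t}(s)-\sum_{j\le l<r}\rho_lq_{z_l}(s)-\rho_rx^0(s).
\]
This determines the $\alpha_s$ by downward induction on $j$. Suppose that $0\le\alpha_t\le2^mx(t)$ for all $t\notin U_j$. Then the subtracted terms are nonnegative, and their sum is at most
\[
(m2^m\varepsilon+m\sqrt\varepsilon)\,a_j\le a_j\le x(s).
\]
As $q_{z_s}(s)>2^{-m}$, we get $0\le\alpha_s\le2^mx(s)$. So these bounds hold for every $s\in S$.

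Let $\pi^1$ put mass $\alpha_s$ on $z_s$ and mass $\rho_j$ on $z_j$, adding the masses when nodes coincide. For $1\le j<r$,
\[
\pi^1(n_j)=\sum_{t\notin U_j}\alpha_t+\sum_{j<l<r}\rho_l\le m2^{m+1}\varepsilon a_j=\eta\rho_j\le\eta\,\pi^1(n_j').
\]
No other mistake carries mass, so $\pi^1$ is accurate. Thus $\pi:=\pi^1+\rho_r\pi^0$ is accurate and strictly positive. By \eqref{eq:decomp}, $\sum_z\pi(z)q_z=x$, and summing the coordinates shows that $\pi$ has mass one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $b^k$ be a completely mixed profile of $\T(G)$, let $\sigma^k$ be the profile it induces, and put $g_i^k:=u_i(\cdot,\sigma^k_{-i})$. The information sets of $i$ correspond to the nonterminal nodes of $\T(S_i)$ and reveal nothing about the other players. So, conditional on any of them, ending at $z$ yields $g_i^k\cdot q_z$. Consequently:
\begin{itemize}
\item[($\ast$)] a behavior strategy of $i$ is optimal against $b^k_{-i}$ at all his information sets if and only if it gives probability zero to every mistake for $g_i^k$.
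\end{itemize}

Suppose that $b$ is quasi-perfect, with supporting sequence $b^k\to b$. By ($\ast$), $b_i$ gives probability zero to the mistakes for $g_i^k$, for every $k$. Hence $b_i^k$ is $\eta_k$-accurate for $g_i^k$, for some $\eta_k\to0$. By Lemma \ref{lem:forward}, for large $k$ each $\sigma_i^k$ is $4^{|S_i|}\eta_k$-proper for $g_i^k$. The profiles $\sigma^k$ converge to the profile induced by $b$, which is therefore proper.

Conversely, let $\sigma$ be proper, with supporting sequence $\sigma^k\to\sigma$, and put $g_i^k:=u_i(\cdot,\sigma^k_{-i})$. By Lemma \ref{lem:backward}, for large $k$ each $\sigma_i^k$ is induced by a strategy $b_i^k$ that is $\eta_k$-accurate for $g_i^k$, where $\eta_k\to0$. There are finitely many moves. So we may pass to a subsequence along which $b^k$ converges to some $b$ and, for each $i$, the set of mistakes for $g_i^k$ does not depend on $k$. Then $b_i$ gives these mistakes probability zero. By ($\ast$), $b$ is quasi-perfect, and by continuity it induces $\sigma$.
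\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sets}]
\ref{a1} $\Rightarrow$ \ref{a2}. The game $\T(G')$ is a presentation of $G'$, hence of $G$.

\ref{a2} $\Rightarrow$ \ref{a3}. Apply Theorem \ref{th:main} to $G'$.

\ref{a3} $\Rightarrow$ \ref{a1}. The normal form of an extensive presentation is a normal-form presentation. Apply \ref{a3} to it, and then Lemma \ref{lem:vD}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:axioms}]
The \textsc{if} part is Lemma \ref{lem:vD}. For the \textsc{only if} part, let $E$ be a solution of $G$. By invariance, $E=p(E')$ for a solution $E'$ of the normal form of $\T(G)$. By backward induction, $E'$ contains a profile realization equivalent to a quasi-perfect equilibrium of $\T(G)$. Its image lies in $E$ and is proper by Theorem \ref{th:main}.
\end{proof}

\section{Sequential Equilibrium and Stability}\label{sec:stable}

A \textbf{leader--follower structure} is a two-player extensive game structure, with perfect recall and possibly chance moves, in which player \textsl{1} never moves after player \textsl{2} on any play. Fix such a structure $\Gamma$, with terminal nodes $Z$ and pure strategy sets $S_1,S_2$. Payoffs $u=(u_1,u_2)\in\R^Z\times\R^Z$ determine a normal form $G(u)$, whose payoff functions we also denote by $u_1,u_2$. The \textbf{outcome} of a profile of $G(u)$ is the distribution it generates on $Z$.

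An outcome $\omega$ is \textbf{invariantly sequential} if every extensive presentation of $G(u)$ has a sequential equilibrium that induces a profile with outcome $\omega$. Following \cite{KM}, $\omega$ is \textbf{stable} if for every $\varepsilon>0$ there is $\bar\delta>0$ with the following property. For all completely mixed $\tau_1,\tau_2$ and all $\delta_1,\delta_2\in(0,\bar\delta)$, the game in which each player $i$ is restricted to mixed strategies $\sigma_i\ge\delta_i\tau_i$ has an equilibrium within $\varepsilon$ of an equilibrium of $G(u)$ with outcome $\omega$.

\begin{theorem}\label{th:stable}
Fix a leader--follower structure. For Lebesgue-almost all payoffs, every invariantly sequential outcome is stable.
\end{theorem}

Example \ref{ex:notstable}, with player \textsl{1} moving first and unobserved, shows that some payoffs must be excluded.

\begin{proof}
Extend the payoffs of $G(u)$ bilinearly to $\R^{S_1}\times\R^{S_2}$. Let $\BR_i(\cdot)$ be the set of pure best replies of $i$ to a vector of the opponent. For nonempty $A\subseteq S_1$ and $B\subseteq S_2$, and for $\tau\in\Delta(S_1)$, define
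\begin{align*}
W_1(A,B)&:=\{u_1\in\R^Z: A\subseteq\BR_1(y)\text{ for some }y\in\Delta(B)\},\\
W_2(A,B,\tau)&:=\{u_2\in\R^Z: B\subseteq\BR_2(\tau+\xi)\text{ for some }\xi\in\R_+^A\}.
\end{align*}
These sets are semialgebraic by the Tarski--Seidenberg theorem, so their boundaries have measure zero \cite[Chapter 2]{BCR}. We exclude countably many null sets by assuming that $u_1$ is on the boundary of no $W_1(A,B)$, and that $u_2$ is on the boundary of no $W_2(A,B,\tau)$ with $\tau$ rational.

Let $\omega$ be invariantly sequential. Call $(A,B)$ a \emph{supporting pair} if there is a profile $(x^0,y^0)\in\Delta(A)\times\Delta(B)$ with outcome $\omega$ such that
\begin{equation}\label{eq:support}
A\subseteq\BR_1(y^0),\qquad B\subseteq\BR_2(x^0).
\end{equation}
Such a profile is an equilibrium of $G(u)$.

\begin{claim}\label{cl:tree}
For every rational, completely mixed $\tau\in\Delta(S_1)$ there is a supporting pair $(A,B)$ with $u_2\in W_2(A,B,\tau)$.
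\end{claim}
\begin{proof}
For $\delta\in(0,1)$, consider the following game $\Gamma_\delta$. Player \textsl{1} names a strategy $s\in S_1$, and then either \emph{confirms} it or \emph{switches}. If he confirms, $s$ is selected. If he switches, he names a second strategy $s'\in S_1$, and chance selects a pure strategy according to $(1-\delta)s'+\delta\tau$. Then $\Gamma$ is played, with the selected strategy executed automatically for player \textsl{1}. Player \textsl{2} has the same information as in $\Gamma$ and observes nothing of the preliminary stage.

The game $\Gamma_\delta$ is a presentation of $G(u)$, so it has a sequential equilibrium $b$ with outcome $\omega$. Let $b^k\to b$ be completely mixed profiles generating its beliefs. Let $x$ and $x^k$ in $\Delta(S_1)$ be induced by $b_1$ and $b_1^k$, and let $y\in\Delta(S_2)$ be the product of the local distributions of $b_2$. Put
\[
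K:=\max_Zu_1-\min_Zu_1,\qquad \lambda(s):=\max_{t\in S_1}u_1(t,y)-u_1(s,y)\in[0,K],
\]
and define $A:=\{s\in S_1:\lambda(s)\le\delta K\}$ and $B:=\operatorname{supp}y$.

After a switch, $b_1$ names only strategies with $\lambda=0$. So switching loses at most $\delta K$ relative to a best reply to $y$. Hence, after first naming any $s\notin A$, $b_1$ switches with probability one. Let $\theta_k>0$ be the probability of a switch under $b_1^k$. Then the probability under $b_1^k$ of confirming a strategy outside $A$, or of naming one after a switch, is $o(\theta_k)$. Therefore
\[
\frac{x^k}{\delta\theta_k}=\tau+\xi^k+e^k,\qquad\text{with }\xi^k\in\R_+^A\text{ and }e^k\to0.
\]

By perfect recall, the beliefs of player \textsl{2} about the nodes of $\Gamma$ are obtained by normalizing, within each information set, weights that depend linearly on the strategy of player \textsl{1} and not on his own. As $\tau$ is completely mixed, the weights computed from $\tau+\xi^k$ are bounded away from zero. So the beliefs computed from $\tau+\xi^k$ have the same limit as those computed from $x^k$, namely the beliefs of the sequential equilibrium. Moreover, continuation payoffs from a node of player \textsl{2} do not depend on the strategy of player \textsl{1}.

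For each $k$, adjust $u_2$ by going backward through the information sets of player \textsl{2}. At an information set $h$, compute the conditional payoff $f(a)$ of each action $a$, using the beliefs from $\tau+\xi^k$, the continuation $b_2$, and the payoffs as adjusted so far. For each $a$ in the support of $b_2$ at $h$, add $\max f-f(a)$ to his payoff at all terminal nodes following $h$ and $a$. This makes all these actions optimal at $h$. By perfect recall, it does not affect comparisons at the information sets already treated. By sequential rationality and induction, the added constants tend to zero as $k\to\infty$.

We obtain payoffs $u_2^k\to u_2$ under which every strategy in $B$ is a best reply to $\tau+\xi^k$. So $u_2$ is in the closure of $W_2(A,B,\tau)$. As it is not on the boundary, it belongs to $W_2(A,B,\tau)$.

Finally, let $\delta\to0$ along a sequence on which $(A,B)$ is constant and $(x,y)$ converges to some $(x^0,y^0)$. Each $(x,y)$ is a Nash equilibrium of $G(u)$ with outcome $\omega$. Hence $x\in\Delta(A)$ and $B\subseteq\BR_2(x)$. Also, $\lambda\le\delta K$ on $A$. Passing to the limit gives \eqref{eq:support}, so $(A,B)$ is supporting.
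\end{proof}

\begin{claim}\label{cl:leader}
There is a constant $C$ such that, for every $\tau_1\in\Delta(S_1)$, there are a supporting pair $(A,B)$ and $\xi\in\R_+^A$ with $|\xi|\le C$ and $B\subseteq\BR_2(\tau_1+\xi)$.
\end{claim}
\begin{proof}
For a fixed pair $(A,B)$, the condition $B\subseteq\BR_2(\tau_1+\xi)$ is a finite system of weak linear inequalities in $(\tau_1,\xi)$. So the set of $\tau_1\in\Delta(S_1)$ that admit a solution $\xi\in\R_+^A$ is a polytope, possibly empty. By Claim \ref{cl:tree}, the finitely many polytopes of the supporting pairs cover a dense subset of $\Delta(S_1)$. Being closed, they cover $\Delta(S_1)$. To bound $\xi$, choose a solution at each vertex of each polytope and take convex combinations.
\end{proof}

\begin{claim}\label{cl:follower}
There is $\kappa>0$ such that, for every supporting pair $(A,B)$ and every $\tau_2\in\Delta(S_2)$, there is $y\in\Delta(B)$ with $A\subseteq\BR_1(y+\kappa\tau_2)$.
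\end{claim}
\begin{proof}
By \eqref{eq:support}, $u_1$ belongs to $W_1(A,B)$, hence to its interior. For $z\in Z$, let $n(z)$ be the first node of player \textsl{2} on the path to $z$, or $z$ itself if there is none. Let $\gamma(z)$ be the expected payoff of player \textsl{1} when play starts at $n(z)$ and player \textsl{2} uses $\tau_2$. This is well defined because player \textsl{1} does not move again, and $|\gamma(z)|\le\max_Z|u_1|$.

The probability of reaching $n(z)$ does not depend on the strategy of player \textsl{2}. Therefore, with terminal payoffs $u_1+\kappa\gamma$, the expected payoff of player \textsl{1} at any $(s,y)\in S_1\times\Delta(S_2)$ is $u_1(s,y)+\kappa u_1(s,\tau_2)$. For small $\kappa$, chosen independently of $\tau_2$ and of the pair, $u_1+\kappa\gamma\in W_1(A,B)$. This is the assertion.
\end{proof}

Now fix completely mixed $\tau_1,\tau_2$ and small $\delta_1,\delta_2>0$. Take $(A,B)$ and $\xi$ from Claim \ref{cl:leader}, $y$ from Claim \ref{cl:follower}, and $(x^0,y^0)$ as in \eqref{eq:support}. Define
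\begin{align*}
\sigma_1&:=\delta_1(\tau_1+\xi)+\bigl(1-\delta_1(1+|\xi|)\bigr)x^0,\\
\sigma_2&:=\delta_2(\tau_2+y/\kappa)+\bigl(1-\delta_2(1+1/\kappa)\bigr)y^0.
\end{align*}
If $\delta_1(1+C)\le1$ and $\delta_2(1+1/\kappa)\le1$, these are mixed strategies, with $\sigma_1-\delta_1\tau_1\in\R_+^A$ and $\sigma_2-\delta_2\tau_2\in\R_+^B$. Every strategy in $B$ is a best reply to both $\tau_1+\xi$ and $x^0$, hence to $\sigma_1$. Likewise, $A\subseteq\BR_1(\sigma_2)$. So $\sigma$ is an equilibrium of the restricted game. Finally,
\[
|\sigma_1-x^0|\le2\delta_1(1+C),\qquad|\sigma_2-y^0|\le2\delta_2(1+1/\kappa),
\]
uniformly in $\tau_1$ and $\tau_2$. Hence $\omega$ is stable.
\end{proof}

\subsection{Concluding remarks}

Properness is usually motivated by the idea that players guard more carefully against costlier mistakes. Corollary \ref{cor:axioms} derives it without any assumption on the relative likelihood of mistakes. A theory that insists on quasi-perfection, and is indifferent to redundant strategies and to the splitting of decisions, must admit a proper equilibrium in each solution. Conversely, for an invariant theory, nothing more is needed to obtain quasi-perfection in every tree.

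Two questions remain. The tree $\T(S)$ is very large, and we do not know how small a tree satisfying Lemmas \ref{lem:forward} and \ref{lem:backward} can be. We also do not know whether Theorem \ref{th:stable} extends to all generic two-player games. The proof of Claim \ref{cl:follower} needs the trembles of the follower to act as a perturbation of the leader's terminal payoffs, and this can fail when the leader moves again.

\end{document}
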